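\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mast}{\mathrm{mast}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\title{Exact exponents for the maximum agreement subtree\\ of a given tree and a random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the size of a maximum agreement subtree of a given binary phylogenetic tree $T$ and a uniformly random tree on the same $n$ leaves. When $T$ is balanced, we show that this size is $n^{\gamma}$ up to logarithmic factors, where $\gamma\approx 0.4317$ is the root of an explicit equation. We find the exponent in the same way for a one-parameter family of self-similar trees. We then show that every tree $T$ agrees with a random tree on $\Omega(n^{1/3})$ leaves, and that this order is attained when $T$ is a caterpillar. These results rest on a quadratic identity for critical Galton--Watson trees. Finally, we prove that two independent Yule--Harding trees have a maximum agreement subtree of expected size $O(n^{0.495})$. The known bound $O(\sqrt n)$ therefore does not give the right exponent in that model.
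\end{abstract}

\section{Preliminaries}

Trees are binary, and rooted unless we say otherwise. Logarithms have base $2$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Agreement subtrees}

The leaves of a phylogenetic tree $T$ are labelled bijectively by a set $L(T)$, and $|T|=|L(T)|$. We write $\rho(T)$ for the root, $\ell(u)$ and $r(u)$ for the children of an internal vertex $u$, and $T^u$ for the subtree formed by $u$ and its descendants. Joining two trees $S,S'$ under a new root gives $S\circ S'$. The \emph{restriction} $T|X$ is obtained from the subtree spanned by $X\subseteq L(T)$ by suppressing vertices with one child.

A set $X\subseteq L(T_1)\cap L(T_2)$ is an \emph{agreement set} if $T_1|X$ and $T_2|X$ are isomorphic as leaf-labelled trees. The largest size of an agreement set is $\mast\{T_1,T_2\}$. We write $\mast^*\{T_1,T_2\}$ for the same parameter of the unrooted trees obtained by suppressing the two roots.

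Let $U_n$ be a uniformly random tree on $\{1,\dots,n\}$. Its restriction to any fixed set of leaves is again uniform. Each unrooted tree has $2n-3$ rootings, so suppressing the root of $U_n$ gives a uniform unrooted tree.

How much must two trees on $n$ leaves agree? After work of Kubicka, Kubicki and McMorris~\cite{KKM} and of Steel and Sz\'ekely~\cite{SS}, Martin and Thatte~\cite{MT} proved that $\mast^*$ is always $\Omega(\sqrt{\log n})$, and is $\Omega(\log n)$ if one tree is balanced or a caterpillar. Markin~\cite{Markin} showed that the worst case is $\Theta(\log n)$. Martin and Thatte also conjectured that two balanced trees agree on $\sqrt n$ leaves, which was disproved by Bordewich et al.~\cite{BLO}.

To use $\mast$ as evidence that two trees are related, one also needs to know how much agreement arises by chance. Bryant, McKenzie and Steel~\cite{BMS} began this study with simulations for the uniform and Yule--Harding models, and proved an $O(\sqrt n)$ bound for uniform trees. Bernstein et al.~\cite{BHL} obtained that bound in both models, with lower bounds $\Omega(n^{1/8})$ and $\Omega(n^{0.344})$ respectively. For two uniform trees, the lower exponent was raised to $0.366$ by Aldous~\cite{Ald22} and to $0.4464$ by Khezeli~\cite{Khe}, and Budzinski and S\'enizergues~\cite{BS} showed that the upper exponent can be taken below $1/2$. Misra and Sullivant~\cite{MS} proved that a tree and a random relabelling of itself agree on $\Theta(\sqrt n)$ leaves on average.

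The following problem lies between the extremal question and the random one. It asks for the null distribution of $\mast$ when one tree is held at its observed value.

\begin{problem}\label{prob}
Given a tree $T$ on $\{1,\dots,n\}$, how large is $\mast\{T,U_n\}$? What is the order of the minimum over $T$ of its expectation?
\end{problem}

Theorem~\ref{thm:regular} answers the first question, up to logarithmic factors, for a family of self-similar trees. For a balanced tree the answer is $n^{\gamma}$, where $\gamma\approx0.4317$ is the unique solution in $(1/3,1/2)$ of
\begin{equation}\label{eq:balanced}
\int_{1-2^{-\gamma}}^{2^{-\gamma}}\bigl(x(1-x)\bigr)^{-1-1/(2\gamma)}\,dx
=8\gamma\,(2^{\gamma}-1)^{-1/(2\gamma)} .
\end{equation}
As far as we know, no exponent other than $1/2$ had been evaluated exactly for agreement subtrees of random trees. Corollary~\ref{cor:min} answers the second question: the minimum is $\Theta(n^{1/3})$, for rooted and for unrooted trees. For an arbitrary $T$ we know of no earlier lower bound better than Markin's. In Theorem~\ref{thm:yule} we show that the exponent for two Yule--Harding trees is less than $1/2$.

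The idea of extracting an exponent from a quadratic identity for critical Galton--Watson trees comes from Adhikari, Borga, Budzinski, Da Silva and S\'enizergues~\cite{ABB}, who used it for increasing subsequences in Brownian separable permutons. In our problem the recursion involves several dependent quantities whose joint law is unknown. We get round this by an exactly solvable recursion for the upper bound (Lemma~\ref{lem:pareto}) and a comparison inequality for the lower bound (Lemma~\ref{lem:compare}).

\subsection{Two deterministic bounds}

\begin{lem}\label{lem:unroot}
If $T_1$ has height at most $h$, then
\[
\mast\{T_1,T_2\}\le\mast^*\{T_1,T_2\}\le(h+1)\,\mast\{T_1,T_2\}.
\]
\end{lem}

\begin{proof}
The first inequality is clear. Let $X$ be an unrooted agreement set that is not a rooted one. Then $T_1|X$ and $T_2|X$ are rootings of one unrooted tree on two different edges. The path that starts with one of these edges and ends with the other has at most $h$ edges. Deleting them splits $X$ into at most $h+1$ rooted agreement sets.
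\end{proof}

Put $M(u,v)=\mast\{T_1^u,T_2^v\}$. For internal vertices $u$ and $v$, the recurrence of Steel and Warnow~\cite{SW} states that $M(u,v)$ is the largest of
\begin{equation}\label{eq:six}
\begin{gathered}
M(\ell(u),v),\quad M(r(u),v),\quad M(u,\ell(v)),\quad M(u,r(v)),\\
M(\ell(u),\ell(v))+M(r(u),r(v)),\quad M(\ell(u),r(v))+M(r(u),\ell(v)).
\end{gathered}
\end{equation}
A \emph{potential} is a nonnegative function $\Phi(u,v)$ that does not increase when $u$ or $v$ is replaced by a descendant, and that for internal $u,v$ is at least each of the two sums in~\eqref{eq:six}, with $\Phi$ in place of $M$.

\begin{lem}\label{lem:potential}
Let $\Phi$ be a potential and let $T_1$ have height at most $h$. Suppose that $D\ge1$ and that $|L(T_1^u)\cap L(T_2^v)|\le D$ whenever $\Phi(u,v)<1$. Then
\[
\mast\{T_1,T_2\}\le D(h+1)\max\{1,\Phi(\rho(T_1),\rho(T_2))\}.
\]
\end{lem}

\begin{proof}
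If $\Phi(u,v)<1$ then $M(u,v)\le D$. Let $h_u$ be the height of $T_1^u$. We show by induction on $|T_1^u|+|T_2^v|$ that $M(u,v)\le D(h_u+1)\Phi(u,v)$ whenever $\Phi(u,v)\ge1$.

This is clear if $u$ or $v$ is a leaf. Otherwise, the first four terms in~\eqref{eq:six} satisfy the bound by monotonicity. In each of the two sums, the pairs with $\Phi\ge1$ together contribute at most $Dh_u\Phi(u,v)$, and any other pair contributes at most $D$. The sum is thus at most $\max\{Dh_u\Phi(u,v)+D,\,2D\}\le D(h_u+1)\Phi(u,v)$.
\end{proof}

\subsection{Random trees with marked leaves}

Fix a probability distribution on a set of \emph{marks}. Let $G$ be the critical Galton--Watson plane tree with independent marks on its leaves. That is, $G$ is a single marked leaf with probability $1/2$, and is otherwise the join of two independent copies of itself. It is almost surely finite, and
\[
\PP(|G|=n)=\frac{1}{n}\binom{2n-2}{n-1}2^{1-2n}=\Theta(n^{-3/2}).
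\]
Let $G_n$ be $G$ conditioned on $|G|=n$. Apart from the plane order, $G_n$ has the law of $U_n$ with its labels replaced by independent marks. Deleting a uniformly random leaf of $G_{n+1}$ gives $G_n$~\cite{Remy}.

A set $\cA$ of marked trees is \emph{increasing} if it contains every tree that has a restriction in $\cA$. In that case $\PP(G_n\in\cA)$ is nondecreasing in $n$. Below, $G'$ is an independent copy of $G$.

\begin{lem}\label{lem:identity}
If $\cA$ is increasing and $q=\PP(G\in\cA)$, then
\begin{equation}\label{eq:identity}
q^2=\PP(G_1\in\cA)+\PP(G\circ G'\in\cA,\ G\notin\cA,\ G'\notin\cA).
\end{equation}
Moreover, with an absolute constant $C$,
\begin{equation}\label{eq:transfer}
\PP(G_n\in\cA)\le Cq\sqrt n
\qquad\text{and}\qquad
\PP(G_n\notin\cA)\le Ce^{-nq^2/4}.
\end{equation}
\end{lem}

\begin{proof}
We have $2q=\PP(G_1\in\cA)+\PP(G\circ G'\in\cA)$. At least one of $G,G'$ lies in $\cA$ with probability $2q-q^2$, and then so does $G\circ G'$. This gives~\eqref{eq:identity}. The first bound in~\eqref{eq:transfer} follows from $q\ge\PP(|G|\ge n)\,\PP(G_n\in\cA)$.

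For the second, put $z=1+q^2$. Let $I_h$ be the indicator that $G\notin\cA$ and $G$ has height at most $h$, and let $d_h=\EE[(z^{|G|}-1)I_h]$. If a join is not in $\cA$, then neither of its parts is. Since $\EE I_h\le1-q$,
\[
d_{h+1}\le\frac{z-1}{2}+\frac{(\EE I_h+d_h)^2-(\EE I_h)^2}{2}
\le\frac{q^2}{2}+(1-q)d_h+\frac{d_h^2}{2}.
\]
As $d_0\le q$, induction gives $d_h\le q$ for all $h$. Hence
\[
\sum_{N\ge1}\PP(|G|=N)\,\PP(G_N\notin\cA)\,(z^N-1)\le q .
\]
We may assume that $s=nq^2\ge1$. Keeping the terms with $n/2\le N\le n$ and using $z\ge2^{q^2}$, we get $\PP(G_n\notin\cA)\le C\sqrt s/(2^{s/2}-1)\le Ce^{-s/4}$.
\end{proof}

In particular, by~\eqref{eq:identity}, if a set of marks has probability $w$, then $G$ contains a mark from that set with probability exactly $\sqrt w$.

Let $S$ be a phylogenetic tree whose leaves are among the marks. For a marked tree $V$, let $m(S,V)$ be the largest size of a set $X$ of leaves of $V$ such that the marks on $X$ are distinct leaves of $S$, and $V|X$, labelled by these marks, is isomorphic to a restriction of $S$. The sets $\{V:m(S,V)>x\}$ are increasing. For an internal vertex $u$ of $S$ we have
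\begin{equation}\label{eq:join}
m(S^u,V\circ V')\ge m(S^{\ell(u)},V)+m(S^{r(u)},V'),
\end{equation}
and the same holds with $\ell(u)$ and $r(u)$ interchanged.

The next lemma is a marked analogue of the theorem of Dairyko et al.~\cite{DPTW} that the number of plane binary trees avoiding a non-contiguous pattern depends on the pattern only through its size.

\begin{lem}\label{lem:series}
Let $u_1,\dots,u_k$ be vertices of $S$, none an ancestor of another. Suppose that a mark lies in $L(S^{u_i})$ with probability at least $w_i>0$. Then
\[
\PP(m(S,G)\ge k)\ge\Bigl(\sum_{i=1}^k w_i^{-1/2}\Bigr)^{-1}.
\]
\end{lem}

\begin{proof}
The case $k=1$ was noted above. For $k\ge2$, let $u$ be the most recent common ancestor of the $u_i$, with $k_0$ of them in $S^{\ell(u)}$ and $k_1$ in $S^{r(u)}$. Put
\[
q=\PP(m(S,G)\ge k),\quad q_0=\PP(m(S^{\ell(u)},G)\ge k_0),\quad q_1=\PP(m(S^{r(u)},G)\ge k_1).
\]
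If $q<\min\{q_0,q_1\}$, then~\eqref{eq:identity} and~\eqref{eq:join} give $q^2\ge(q_0-q)(q_1-q)$, that is, $1/q\le1/q_0+1/q_1$. The last inequality is trivial otherwise. The lemma follows by induction on $k$.
\end{proof}

Following~\cite{MS}, we call $S$ a \emph{scaffold} of $T$, with \emph{blocks} $B_i$ for $i\in L(S)$, if the blocks are disjoint nonempty subsets of $L(T)$ with the following property: whichever leaf we choose from each $B_i$ and rename $i$, the restriction of $T$ to the chosen leaves is $S$.

\begin{lem}\label{lem:labels}
Let $S$ be a scaffold of a tree $T$ on $\{1,\dots,n\}$, where $n\ge2$. Give the mark $i\in L(S)$ probability $|B_i|/n$, and give any remaining probability to a dummy mark. Then, with $N=\lfloor n/2\rfloor$,
\[
\PP(\mast\{T,U_n\}\le x)\le\PP(m(S,G_N)\le x)+\sum_{i\in L(S)}e^{-|B_i|/6}.
\]
\end{lem}

\begin{proof}
Generate $G_N$ from $U_N$ and an independent sequence of $N$ marks. By Chernoff's bound, mark $i$ occurs more than $|B_i|$ times with probability at most $e^{-|B_i|/6}$. Condition on a sequence of marks in which this happens for no $i$. Delete the leaves with the dummy mark, and relabel the leaves marked $i$ by distinct elements of $B_i$, using a rule that depends only on the marks. The result is a uniform tree on a fixed subset of $\{1,\dots,n\}$, so it can be coupled to be a restriction of $U_n$. Any set counted by $m(S,G_N)$ then becomes an agreement set of $T$ and $U_n$.
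\end{proof}

\section{When one of the trees is balanced}

Fix $p\in(0,1/2]$ and $\Lambda\ge1$. A tree $T$ with $n$ leaves is \emph{$(p,\Lambda)$-regular} if the children of its internal vertices can be ordered so that the weights
\[
\sigma(\rho(T))=1,\qquad\sigma(\ell(u))=p\,\sigma(u),\qquad\sigma(r(u))=(1-p)\,\sigma(u)
\]
satisfy $n\sigma(u)/\Lambda\le|T^u|\le\Lambda n\sigma(u)$ for every vertex $u$. Such a tree has height $O(\log n)$.

A balanced tree, one with all leaves at the same depth, is $(1/2,1)$-regular. Fibonacci trees are regular with $p=(3-\sqrt5)/2$. For any $p$ and $n$, repeatedly splitting $j$ leaves into $\lceil pj\rceil$ and $j-\lceil pj\rceil$ gives a regular tree, with $\Lambda$ depending only on $p$. Constants in this section may depend on $p$ and $\Lambda$.

\subsection{The exponent}

For $\gamma\in[1/3,1/2]$, put $\theta_0=p^\gamma$, $\theta_1=(1-p)^\gamma$ and $\delta=1/\theta_1-1\in(0,1)$. Define
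\begin{gather*}
F(w,w')=\max\{\theta_0w+\theta_1w',\ \theta_1w+\theta_0w'\},\\
\Omega_p(\gamma)=\{(s,t)\in[1,\infty)^2:F(s^{-2\gamma},t^{-2\gamma})>1\}.
\end{gather*}
Since $F(w,w')\le\theta_1(w+w')$,
\begin{equation}\label{eq:delta}
0<w,w'\le x\ \text{ and }\ F(w,w')>x\quad\Longrightarrow\quad w,w'>\delta x .
\end{equation}
In particular, $\Omega_p(\gamma)$ is bounded.

\begin{lem}\label{lem:gamma}
There is a unique $\gamma(p)\in(1/3,1/2)$ for which $\Omega_p(\gamma(p))$ has area $1$. The number $\gamma(1/2)$ is the solution of~\eqref{eq:balanced}.
\end{lem}

\begin{proof}
The area is continuous and strictly decreasing in $\gamma$. The region $\Omega_p(1/3)$ contains the rectangle $[1,1/p)\times[1,1/(1-p))$, which has area $1$. It also contains all points of $[1,\infty)^2$ near $(1/p,1)$, so its area exceeds $1$. By the Cauchy--Schwarz inequality, $\Omega_p(1/2)$ lies in $\{s,t\ge1:s^{-2}+t^{-2}>1\}$, which has area
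\[
\int_1^\infty\Bigl(\frac{s}{\sqrt{s^2-1}}-1\Bigr)ds=1 .
\]
As $\Omega_p(1/2)$ is bounded, its area is less than $1$. This proves the first claim.

For $p=1/2$, write $a=1/(2\gamma)$ and substitute $s^{-2\gamma}=2^\gamma x$. The area becomes
\[
\frac a2\int_{1-2^{-\gamma}}^{2^{-\gamma}}x^{-a-1}(1-x)^{-a}\,dx-(2^\gamma-1)^{-a}+1 .
\]
Averaging the integrand with its image under $x\mapsto1-x$ gives~\eqref{eq:balanced}.
\end{proof}

\begin{rem}
The value $\gamma(1/2)\approx0.4317$ is a numerical evaluation and is not used in any proof. The function $\gamma(p)$ is continuous, and it tends to $1/3$ as $p\to0$. To see the latter, fix $\gamma\in(1/3,1/2)$. The inequality $\theta_0s^{-2\gamma}+\theta_1t^{-2\gamma}>1$ forces $s\le Cp^{-(1-\gamma)/(2\gamma)}$ and $t-1\le Cp^\gamma s^{-2\gamma}$, with $C$ independent of $p$. So $\Omega_p(\gamma)$ has area $O(p^{(3\gamma-1)/(2\gamma)})$. Hence every number in $(1/3,\gamma(1/2)]$ occurs as an exponent in Theorem~\ref{thm:regular} below.
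\end{rem}

For the rest of this section, $\gamma=\gamma(p)$ and $a=1/(2\gamma)>1$. Let $\mu$ be the measure on $(0,\infty)$ with $\mu((w,\infty))=w^{-a}$. Under the substitution $s=(x/w)^a$, $t=(x/w')^a$, the definition of $\gamma$ becomes
\begin{equation}\label{eq:key}
(\mu\otimes\mu)\{(w,w')\in(0,x]^2:F(w,w')>x\}=x^{-2a}\qquad(x>0).
\end{equation}

\subsection{The rooted case}

For the upper bound we use a quantity that depends only on the shape of a tree. Let $W=1$ on a single leaf, and let
\begin{equation}\label{eq:W}
W(V\circ V')=\max\{W(V),\,W(V'),\,F(W(V),W(V'))\}.
\end{equation}
By induction, taking a restriction does not increase $W$. So the sets $\{W>x\}$ are increasing.

\begin{lem}\label{lem:pareto}
For $x\ge1$ we have $(\delta/x)^a\le\PP(W(G)>x)\le x^{-a}$.
\end{lem}

\begin{proof}
We choose random values at the leaves for which the recursion~\eqref{eq:W} can be solved exactly. Let $X,X'$ be independent, with $\PP(X>x)=\PP(X'>x)=x^{-a}$ for $x\ge1$. For $x\ge1$ put
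\[
\psi(x)=x^{-2a}-\PP\bigl(X,X'\le x,\ F(X,X')>x\bigr).
\]
By the substitution that gave~\eqref{eq:key},
\[
\psi(x)=x^{-2a}\cdot\operatorname{area}\{(s,t)\in\Omega_p(\gamma):\max\{s,t\}>x^a\}.
\]
So $\psi$ is continuous and nonincreasing, $\psi(1)=1$, and $\psi(1/\delta)=0$ by~\eqref{eq:delta}. Hence $\psi(x)=\PP(Y>x)$ for some random variable $Y$ with values in $[1,1/\delta]$.

A variable that equals $Y$ with probability $1/2$, and $\max\{X,X',F(X,X')\}$ otherwise, exceeds $x$ with probability
\[
\tfrac12\psi(x)+\tfrac12\bigl(2x^{-a}-x^{-2a}+(x^{-2a}-\psi(x))\bigr)=x^{-a}.
\]
It thus has the law of $X$. Now cut $G$ at depth $d$. Put independent copies of $X$ on the vertices at depth $d$ and of $Y$ on the leaves above them, and evaluate~\eqref{eq:W}. By induction on $d$, the value at the root has the law of $X$.

Since $G$ is finite, we may let $d\to\infty$. We conclude that the value $\widetilde W$ obtained with copies of $Y$ on all leaves has the law of $X$. As~\eqref{eq:W} is monotone and homogeneous, $W(G)\le\widetilde W\le W(G)/\delta$.
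\end{proof}

\begin{prop}\label{prop:upper}
If $T$ is $(p,\Lambda)$-regular, then $\EE\,\mast\{T,U_n\}\le Cn^\gamma(\log n)^{2+\gamma}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pareto} and~\eqref{eq:transfer}, $\PP(W(U_n)>x)\le C\sqrt n\,x^{-a}$ for $x\ge1$. As $a>1$, this gives $\EE W(U_n)\le Cn^\gamma$.

Let $b=C_1\log n$ with $C_1$ a large constant. The same two results give, for $b\le N\le n$,
\[
\PP\bigl(W(G_N)\le(N/b)^\gamma\bigr)\le C\exp(-\delta^{1/\gamma}b/4)\le Cn^{-3}.
\]
For $N<b$ the event is empty. Given its position and its number $N$ of leaves, the subtree below a vertex of $G_n$ is distributed as $G_N$. So with probability $1-O(n^{-2})$,
\begin{equation}\label{eq:allv}
W(U_n^v)\ge(|U_n^v|/b)^\gamma\quad\text{for every vertex $v$ of $U_n$.}
\end{equation}

By~\eqref{eq:W}, the function $\Phi(u,v)=(b\,\sigma(u))^\gamma\,W(U_n^v)$ is a potential for $T$ and $U_n$. When~\eqref{eq:allv} holds, $\Phi(u,v)<1$ implies $\sigma(u)|U_n^v|<1$, and hence $|T^u||U_n^v|\le\Lambda n$.

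Given the shape of $U_n$, its labels form a uniformly random permutation. So for a pair with $|T^u||U_n^v|\le\Lambda n$, the two subtrees share $D$ or more leaves with probability at most $\Lambda^D/D!$. For $D=\lceil\log n\rceil$ this is smaller than any power of $n$, and there are fewer than $4n^2$ pairs. Lemma~\ref{lem:potential} now gives
\[
\mast\{T,U_n\}\le C(\log n)^{2}\,b^\gamma\,W(U_n)
\]
with probability $1-O(n^{-2})$. Since always $\mast\{T,U_n\}\le n$, the result follows.
\end{proof}

For the lower bound we apply~\eqref{eq:identity} with the marks present. The two children of a vertex of $T$ then give two dependent functions of the same random tree. The next lemma shows that no form of dependence is worse than the one in~\eqref{eq:W}, where the two functions coincide.

\begin{lem}\label{lem:compare}
Let $\kappa,\eta,x>0$. Let $Z_0,Z_1$ be real functions of marked trees such that
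\[
\PP(Z_i(G)>w)\ge\kappa w^{-a}-\eta\qquad(i=0,1,\ \ \delta x\le w\le x).
\]
Let $\cA$ be an increasing set that contains $V\circ V'$ whenever
\[
\theta_0Z_0(V)+\theta_1Z_1(V')>x\quad\text{or}\quad\theta_1Z_1(V)+\theta_0Z_0(V')>x .
\]
Then $\PP(G\in\cA)\ge\kappa x^{-a}-\eta$.
\end{lem}

\begin{proof}
Suppose that $q=\PP(G\in\cA)<\kappa x^{-a}-\eta$. Let $\lambda$ be the law of $G$ restricted to the complement of $\cA$, and let $\nu$ be $\kappa\mu$ restricted to $(\delta x,x]$. For $\delta x\le w\le x$,
\[
\lambda(Z_i>w)\ge\kappa w^{-a}-\eta-q\ge\kappa(w^{-a}-x^{-a}).
\]
As $\nu$ has no atoms, it follows that
\begin{equation}\label{eq:dom}
\lambda(Z_i\in I)\ge\nu(I)\quad\text{for every interval $I$ that is unbounded above.}
\end{equation}
Define two nondecreasing functions on the real line by
\[
f_0(w')=\nu\{w:\theta_0w+\theta_1w'>x\},\qquad f_1(w')=\nu\{w:\theta_1w+\theta_0w'>x\}.
\]
By~\eqref{eq:dom}, for every marked tree $V'$,
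\[
\lambda\{V:V\circ V'\in\cA\}\ge\max\{f_0(Z_1(V')),f_1(Z_0(V'))\}.
\]
We integrate over $V'$, using~\eqref{eq:identity} and then~\eqref{eq:dom} again:
\begin{align*}
q^2&\ge\int_0^\infty\lambda\bigl(f_0(Z_1)>\tau\text{ or }f_1(Z_0)>\tau\bigr)\,d\tau\\
&\ge\int_0^\infty\max\{\nu(f_0>\tau),\nu(f_1>\tau)\}\,d\tau\\
&=\int\max\{f_0,f_1\}\,d\nu\;=\;(\nu\otimes\nu)\{F>x\}.
\end{align*}
Both equalities hold because any two intervals that are unbounded above are nested. By~\eqref{eq:delta} and~\eqref{eq:key}, the last expression equals $\kappa^2x^{-2a}$. Thus $q\ge\kappa x^{-a}$, a contradiction.
\end{proof}

\begin{prop}\label{prop:lower}
If $T$ is $(p,\Lambda)$-regular, then $\mast\{T,U_n\}\ge c(n/\log n)^\gamma$ with probability $1-O(n^{-2})$.
\end{prop}

\begin{proof}
Let $n$ be large, and let $b=C_1\log n$ with $C_1$ a large constant. Every vertex $u$ with $n\sigma(u)>b$ is internal in $T$. These vertices and their children form a tree $S$. It is a scaffold of $T$ with blocks $B_u=L(T^u)$ for $u\in L(S)$, each of size at least $pb/\Lambda$. Choose marks as in Lemma~\ref{lem:labels}.

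Put $x_0=1/(\theta_0\delta)$ and fix an integer $j$ with $2^j>x_0$. Set
\[
K=p^{-j},\qquad\kappa=2^{-j}\sqrt{p^j/\Lambda},\qquad\eta=\kappa\sqrt{Kb/n}.
\]
We claim that for every vertex $u$ of $S$ and every $x\ge1$,
\begin{equation}\label{eq:claim}
\PP(m(S^u,G)>x)\ge\kappa\sqrt{\sigma(u)}\,x^{-a}-\eta .
\end{equation}
The proof is by induction from the leaves of $S$ to its root.

\medskip
\noindent\emph{Case 1:} $n\sigma(u)\le Kb$. The right side of~\eqref{eq:claim} is not positive. This case includes all leaves of $S$.

\medskip
\noindent\emph{Case 2:} $n\sigma(u)>Kb$ and $x<x_0$. Here $u$ has $2^j$ descendants at distance $j$ in $S$. A mark lies in the subtree of any given one with probability at least $p^j\sigma(u)/\Lambda$. Lemma~\ref{lem:series} gives $\PP(m(S^u,G)\ge2^j)\ge\kappa\sqrt{\sigma(u)}$, which implies~\eqref{eq:claim}.

\medskip
\noindent\emph{Case 3:} $n\sigma(u)>Kb$ and $x\ge x_0$. Let $Z_0=m(S^{\ell(u)},\cdot)/\theta_0$ and $Z_1=m(S^{r(u)},\cdot)/\theta_1$. For $w\ge\delta x$ we have $\theta_1w\ge\theta_0w\ge1$. Since $\theta_0^a=\sqrt p$ and $\theta_1^a=\sqrt{1-p}$, the induction hypothesis gives
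\[
\PP(Z_i(G)>w)\ge\kappa\sqrt{\sigma(u)}\,w^{-a}-\eta .
\]
By~\eqref{eq:join}, Lemma~\ref{lem:compare} applies to $\cA=\{m(S^u,\cdot)>x\}$ with $\kappa\sqrt{\sigma(u)}$ in place of $\kappa$. It yields~\eqref{eq:claim}.

\medskip
Now take $u=\rho(S)$ and $x=(n/(4Kb))^\gamma$. Then~\eqref{eq:claim} reads $\PP(m(S,G)>x)\ge\eta$. By Lemma~\ref{lem:labels} and~\eqref{eq:transfer},
\[
\PP(\mast\{T,U_n\}\le x)\le Ce^{-\kappa^2Kb/12}+ne^{-pb/(6\Lambda)}.
\]
This is $O(n^{-2})$ if $C_1$ is large enough.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower}, with Markov's inequality, give the main result of this section.

\begin{thm}\label{thm:regular}
Let $T$ be a $(p,\Lambda)$-regular tree on $\{1,\dots,n\}$. With probability tending to $1$ as $n\to\infty$,
\[
c\,(n/\log n)^{\gamma(p)}\le\mast\{T,U_n\}\le n^{\gamma(p)}(\log n)^3 .
\]
For large $n$, the expectation obeys the same bounds. In particular, if $T$ is balanced, then $\mast\{T,U_n\}=n^{\gamma+o(1)}$ in probability, where $\gamma$ is given by~\eqref{eq:balanced}.
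\end{thm}

\subsection{The unrooted case}

Regular trees have logarithmic height, so Lemma~\ref{lem:unroot} gives the following.

\begin{cor}
Theorem~\ref{thm:regular} holds for $\mast^*$, with $(\log n)^4$ in place of $(\log n)^3$.
\end{cor}

This covers both kinds of unrooted balanced tree in~\cite{MT}. One with $2^m$ leaves is $(1/2,1)$-regular when rooted on its central edge. One with $3\cdot2^m$ leaves is $(1/2,2)$-regular when rooted on an edge at its central vertex.

\section{General binary trees}

Every tree has a scaffold with many large blocks. This is due to Misra and Sullivant~\cite{MS}, and we include their short argument.

\begin{lem}\label{lem:blocks}
For every integer $b$ with $2\le b\le n$, a tree $T$ with $n$ leaves has a scaffold with at least $n/(4b)$ blocks, each of size at least $b$.
\end{lem}

\begin{proof}
Call $u$ heavy if $|T^u|\ge b$. Suppose that $j$ heavy vertices have no heavy child, and make the leaves below each of them a block. All other leaves lie in subtrees with fewer than $b$ leaves that hang from heavy vertices with exactly one heavy child. Those vertices form at most $2j-1$ maximal paths. Along each path, group consecutive hanging subtrees greedily into blocks of size at least $b$, leaving fewer than $b$ leaves unused.

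If we choose one leaf from each block, the chosen leaves attach to these paths in the order of their blocks. So the blocks define a scaffold. Each block has fewer than $2b$ leaves. If there are $k$ blocks, then $n\le2bk+2jb\le4bk$.
\end{proof}

\begin{thm}\label{thm:general}
There is an absolute constant $C$ such that, for every tree $T$ on $\{1,\dots,n\}$ and every positive integer $k$,
\[
\PP(\mast\{T,U_n\}<k)\le C\exp\Bigl(-\frac{n}{96k^3}\Bigr).
\]
\end{thm}

\begin{proof}
We may assume that $n\ge27$ and $s=n/k^3\ge1$. Apply Lemma~\ref{lem:blocks} with $b=\lfloor n/(4k)\rfloor\ge n/(8k)$, and keep $k$ of the blocks. Let $S$ be the resulting scaffold, with marks as in Lemma~\ref{lem:labels}. Each leaf of $S$ has probability at least $1/(8k)$ as a mark. So by Lemma~\ref{lem:series},
\[
\PP(m(S,G)\ge k)\ge(8k^3)^{-1/2}.
\]
Since $\lfloor n/2\rfloor\ge n/3$, Lemma~\ref{lem:labels} and~\eqref{eq:transfer} give
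\[
\PP(\mast\{T,U_n\}<k)\le Ce^{-s/96}+ke^{-k^2s/48}\le Ce^{-s/96}.\qedhere
\]
\end{proof}

In particular, whatever $T$ is, the trees that agree with it on only $O(\log n)$ leaves make up a fraction $\exp(-\Omega(n/\log^3n))$ of all trees.

We now show that the exponent $1/3$ cannot be improved. Let $K_n$ be the caterpillar $1\circ(2\circ(\cdots\circ n))$.

\begin{prop}\label{prop:cat}
We have $\EE\,\mast\{K_n,U_n\}\le\EE\,\mast^*\{K_n,U_n\}=O(n^{1/3})$.
\end{prop}

\begin{proof}
We treat $\mast$ first. Take marks uniform on $[0,1]$, and obtain $U_n$ from $G_n$ by ranking the marks. Suppose that $\mast\{K_n,U_n\}>k$. Then there is a leaf such that $k$ of the subtrees hanging from its path to the root contain, from top to bottom, leaves with increasing marks. Cut $[0,1]$ into $k$ equal intervals. The intervals containing these marks form one of at most $4^k$ nondecreasing sequences.

We bound the probability of such a configuration in $G$. Each of the $2^d$ positions at depth $d$ is a leaf with probability $2^{-d-1}$. Given this, the $d$ hanging subtrees are independent copies of $G$, and each has a mark in a prescribed interval with probability $k^{-1/2}$. So a configuration whose leaf has depth at most $h$ exists with probability at most
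\[
\sum_{d=1}^{h}\binom dk4^kk^{-k/2}\le h\bigl(4eh\,k^{-3/2}\bigr)^k .
\]
Conditioning on $|G|=n$ multiplies this bound by at most $Cn^{3/2}$.

For each integer $h\in[\sqrt n,n]$, take $k=\lceil(8eh)^{2/3}\rceil\ge n^{1/3}$, and let $H$ be the height of $U_n$. A union bound over $h$ shows that
\[
\mast\{K_n,U_n\}\le C\max\{H,\sqrt n\}^{2/3}
\]
except with probability $O(n^{7/2}2^{-n^{1/3}})$. Flajolet and Odlyzko~\cite{FO} proved that $\EE H=O(\sqrt n)$. By Jensen's inequality, $\EE\,\mast\{K_n,U_n\}=O(n^{1/3})$.

If $X$ is an unrooted agreement set, then $U_n|X$ is a rooting of the unrooted caterpillar on $X$. After discarding at most one leaf, $X$ splits at this root into two rooted caterpillars, one with labels increasing downwards and one with labels decreasing. Hence
\[
\mast^*\{K_n,U_n\}\le1+\mast\{K_n,U_n\}+\mast\{K_n',U_n\},
\]
where $K_n'$ is $K_n$ with its labels reversed. The last two terms have the same law.
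\end{proof}

Theorem~\ref{thm:general} and Proposition~\ref{prop:cat} settle the second part of Problem~\ref{prob}.

\begin{cor}\label{cor:min}
Over all trees $T$ on $\{1,\dots,n\}$,
\[
\min_T\EE\,\mast\{T,U_n\}=\Theta(n^{1/3})\qquad\text{and}\qquad\min_T\EE\,\mast^*\{T,U_n\}=\Theta(n^{1/3}).
\]
\end{cor}

\section{When both trees are random}

Lemma~\ref{lem:potential} also applies to the Yule--Harding model. As in the work of Budzinski and S\'enizergues~\cite{BS} on uniform trees, the gain over $\sqrt n$ comes from the fact that two independent trees split their leaves in different proportions at every scale. We capture this gain by a single moment estimate.

We use the following construction of the Yule--Harding tree $Y_n$; see~\cite{Ald96}. Attach independent uniform variables $\xi_u\in[0,1]$ to the vertices of the infinite binary tree. Let particles $1,\dots,n$ descend from the root, independently given these variables, each going left at $u$ with probability $\xi_u$. Write $\sigma(u)$ for the conditional probability that a given particle visits $u$. Stop each particle at the first vertex that no other particle visits. Then $Y_n$ is the tree spanned by the stopped particles, with vertices having one child suppressed. Let $Y_n'$ be an independent copy, built from variables $\xi'_v$ with weights $\sigma'(v)$.

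\begin{thm}\label{thm:yule}
We have $\EE\,\mast\{Y_n,Y_n'\}\le\EE\,\mast^*\{Y_n,Y_n'\}=O(n^{0.495})$.
\end{thm}

\begin{proof}
Fix $\beta\in(0,1/2)$. On pairs of vertices of the two infinite trees, put
\[
\Phi_0(u,v)=(n\sigma(u)\sigma'(v))^\beta .
\]
Let $\Phi_{j+1}(u,v)$ be the largest of $\Phi_0(u,v)$ and the six terms in~\eqref{eq:six}, with $\Phi_j$ in place of $M$. These functions increase with $j$.

The ratio $R_j(u,v)=\Phi_j(u,v)/\Phi_0(u,v)$ depends only on the variables attached to $u$, to $v$ and to their descendants. Its law does not depend on $u$, $v$ or $n$. Write $e_j=\EE R_j(u,v)^{100}$.

We bound the $100$th power of a maximum by the sum of the $100$th powers of its terms. Since $R_j(\ell(u),v)$ is independent of $\xi_u$, each of the first four terms in~\eqref{eq:six} contributes $e_j\EE\xi^{100\beta}=e_j/(100\beta+1)$, where $\xi$ is uniform. For each of the two sums, we condition on $\xi_u$ and $\xi'_v$ and apply Minkowski's inequality. This gives $e_{j+1}\le1+Q(\beta)e_j$, where, with $\xi,\xi'$ independent and uniform,
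\[
Q(\beta)=\frac4{100\beta+1}+2\,\EE\Bigl[\bigl((\xi\xi')^\beta+((1-\xi)(1-\xi'))^\beta\bigr)^{100}\Bigr].
\]

Write $\xi=\cos^2\varphi$ and $\xi'=\cos^2\varphi'$, so that each angle has density $\sin2\varphi$ on $[0,\pi/2]$. By concavity,
\[
(\xi\xi')^\beta+((1-\xi)(1-\xi'))^\beta\le2^{1-2\beta}\cos^{2\beta}(\varphi-\varphi').
\]
For $\beta=0.495$, the $100$th power of the right side is $2\cos^{99}(\varphi-\varphi')$. We use $2\sin2\varphi\sin2\varphi'\le\sin^22\varphi+\sin^22\varphi'$, and $\cos t\le e^{-t^2/2}$ for $|t|\le\pi/2$, to get
\[
\EE\cos^{99}(\varphi-\varphi')\le\int_0^{\pi/2}\sin^22\varphi\,d\varphi\int_{-\infty}^\infty e^{-99t^2/2}\,dt=\frac\pi4\sqrt{\frac{2\pi}{99}}<0.2 .
\]
Hence $Q(0.495)<0.08+0.8<1$. By continuity, we may fix $\beta<0.495$ with $Q(\beta)<1$. Then $e_j\le1/(1-Q(\beta))$ for all $j$. So $\Phi=\lim_j\Phi_j$ is almost surely finite, and its value at the pair of roots has expectation $O(n^\beta)$.

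The function $\Phi$ is a potential on the infinite trees. By monotonicity, it remains one on the vertices of $Y_n$ and $Y_n'$.

Two given particles stay together for $h$ steps with probability $(2/3)^h$. So for $h=\lceil7\log n\rceil$, all particles in both trees stop by depth $h$ with probability $1-O(n^{-2})$. There are $O(n^{14})$ pairs $(u,v)$ of vertices of depth at most $h$. Condition on the splitting variables. If $\Phi(u,v)<1$, then $n\sigma(u)\sigma'(v)<1$, so the number of labels whose particles visit both $u$ and $v$ is dominated by a binomial variable with mean less than $1$. It reaches $D=\lceil\log n\rceil$ with probability at most $1/D!$, which is smaller than any power of $n$.

Thus the hypotheses of Lemma~\ref{lem:potential} hold with probability $1-O(n^{-2})$. Together with Lemma~\ref{lem:unroot}, this gives
\[
\EE\,\mast^*\{Y_n,Y_n'\}=O\bigl(n^\beta(\log n)^3\bigr)=O(n^{0.495}).\qedhere
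\]
\end{proof}

We have not determined the value of the exponent for two Yule--Harding trees or for two uniform trees. The recursion~\eqref{eq:W} closes because all subtrees of a regular tree look alike after rescaling, and this fails when $T$ is itself random. For balanced trees, we expect that the logarithmic factors in Theorem~\ref{thm:regular} are not needed.

\begin{conj}
Let $T_m$ be a balanced tree of height $m$, and let $\gamma$ be given by~\eqref{eq:balanced}. Then $2^{-\gamma m}\,\mast\{T_m,U_{2^m}\}$ converges in distribution to a positive, non-constant random variable.
\end{conj}

\end{document}
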